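\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Sh}{\mathcal{S}h}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\ms}{m(s_{\alpha})}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

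\title[Solvable spherical subgroups and the Bruhat order]{Orbits of solvable spherical subgroups on the flag variety and the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group with Borel subgroup $B$ and flag variety $\B$. We determine the closure order on the $B$-orbits in $\B\times Z$ for every normal $B$-variety $Z$ for which these orbits are finite in number. To an orbit we attach a Weyl group element and, for each torus-stable prime divisor of $Z$, an explicit set of weights, and we prove that the closure order is the Bruhat order on these data. The case $Z=B/H$ gives the closure order on $H\backslash\B$ for every strongly solvable spherical subgroup $H$, which Gandini and Pezzini left as an open problem. This extends the theorem of Colarusso and Evens on the orbits of a Borel subgroup of $GL(n-1)$ on the flag variety of $GL(n)$. We also show that their theorem holds in its original form for every spherical intersection of Borel subgroups, and we give its analogue for $SO(n-1)\subset SO(n)$.
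\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group, let $B\supset T$ be a Borel subgroup and a maximal torus, let $W$ be the Weyl group, and let $\B=G/B$. A closed subgroup $H\subset B$ with finitely many orbits on $\B$ is called a \emph{strongly solvable spherical subgroup}. The purpose of this paper is to decide, for every such $H$, when one $H$-orbit lies in the closure of another, using only comparisons in the Bruhat order of a Weyl group.

Our model is a theorem of Colarusso and Evens \cite{CE}. Let $G=GL(n)$ and let $B_{n-1}$ be the standard Borel subgroup of $GL(n-1)$. Up to the centre, $B_{n-1}$ is the intersection of $B$ with a second Borel subgroup $B^{*}$. Confirming a conjecture of Shareshian, they show that each $B_{n-1}$-orbit on $\B$ is the intersection of a $B$-orbit and a $B^{*}$-orbit. It is therefore labelled by an element of $W\times W$, its \emph{Shareshian pair}. They then deduce from a theorem of Magyar \cite{Ma} that the closure order is the product of the two Bruhat orders. A general $H$ may lie in only one Borel subgroup, so the second member of the pair has to be replaced by something else.

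We work with a normal irreducible $B$-variety $Z$ such that $B$ has finitely many orbits on $\B\times Z$. The $H$-orbits on $\B$ correspond to the case $Z=B/H$. Every orbit has the form $Q(w,z):=B\cdot(wB,z)$ with $w\in W$ and $z\in Z$, and the set $\D$ of $T$-stable prime divisors of $Z$ is finite. For $D\in\D$, let $R_D$ be the set of positive roots $\gamma$ whose root subgroup $U_\gamma$ does not preserve $D$. Suppose for the moment that $G$ is simply laced. Let $\lambda_D$ be the sum of the fundamental weights attached to the simple roots in $R_D$, and put
\begin{equation}\label{eq:introS}
S_D(z)=\{\lambda_D : z\notin D\}\ \cup\ \{s_\gamma\lambda_D:\ \gamma\in R_D,\ U_\gamma\cdot z\neq\{z\}\}.
\end{equation}
When $G$ is not simply laced, we define $S_D(z)$ in the same manner in the simply laced root system obtained by unfolding the Dynkin diagram (Definition \ref{d:S}). For $Q=Q(w,z)$, let $\Sh_D(Q)$ be the set of maximal elements of $w^{-1}S_D(z)$ in the Bruhat order. We call
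\[
\Sh(Q)=\bigl(w,(\Sh_D(Q))_{D\in\D}\bigr)
\]
the \emph{Shareshian datum} of $Q$. Our main result is the following.

\begin{thm}\label{thm:intromain}(Theorem \ref{thm:main})
Let $G$ and $Z$ be arbitrary as above, and let $Q=Q(w,z)$ and $Q'=Q(w',z')$. Then $Q'\subset\overline{Q}$ if and only if $w'\le w$ and, for each $D\in\D$, every element of $\Sh_D(Q')$ is less than or equal to some element of $\Sh_D(Q)$. In particular, an orbit is determined by its Shareshian datum.
\end{thm}

The proof uses the Richardson--Springer monoid action \cite{RS,Kn}, which can also be read off from Shareshian data.

\begin{thm}\label{thm:intromonoid}(Theorem \ref{thm:monoid})
For each simple root $\alpha$ and each orbit $Q$, we have $\Sh(\ms*Q)=\ms*\Sh(Q)$, where on the right the usual monoid action is applied to $w$ and to each weight, and the maximal weights are retained.
\end{thm}

The same method shows that the theorem of \cite{CE} needs no change for any spherical intersection of Borel subgroups.

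\begin{thm}\label{thm:introborel}(Theorem \ref{thm:borel})
Let $B_1,\dots,B_k$ be Borel subgroups of $G$ whose intersection $H$ has finitely many orbits on $\B$. Then the $H$-orbits are the nonempty sets $Q_1\cap\dots\cap Q_k$ with $Q_i$ a $B_i$-orbit. Moreover, $Q'\subset\overline Q$ if and only if $B_i\cdot Q'\subset\overline{B_i\cdot Q}$ for all $i$.
\end{thm}

At the end of \cite[\S2]{CE}, the authors report that they have not found Shareshian pairs for a Borel subgroup $B_{n-1}$ of $SO(n-1)\subset SO(n)$, because $SO(n)$ has no suitable second Borel subgroup. Theorem \ref{thm:intromain} gives the closure order in this setting for all $n$; see Example \ref{ex:even} for even $n$. For odd $n$ there are pairs after all, the second Borel subgroup being taken in $SO(n+1)$.

\begin{thm}\label{thm:introorth}(Theorem \ref{thm:orth})
Let $G=SO(2l+1)$ with $l\ge2$. There is a Borel subgroup $B^{*}$ of $SO(2l+2)$ such that the $B_{2l}$-orbits on $\B$ are the nonempty intersections of a $B$-orbit with a $B^{*}$-orbit on the flag variety of $SO(2l+2)$. The closure order is the restriction of the product of the Bruhat orders of types $\mathsf{B}_l$ and $\mathsf{D}_{l+1}$.
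\end{thm}

We now describe the closest earlier work. Timashev \cite{Ti} treated the orbits and their adjacency for $H=T[U,U]$, where $U$ is the unipotent radical of $B$. Hashimoto \cite{Ha} treated $B_{n-1}\subset GL(n)$, and Magyar \cite{Ma} found the closure order for $G=GL(n)$ and $Z=\PR^{n-1}$. In the sequels \cite{CEI,CEII} to \cite{CE}, Colarusso and Evens extend Shareshian pairs to this case and to the stabilizers in $B$ of the coordinate lines. Massicot \cite{Mas} determines when the orbits of a Borel subgroup of a Levi subgroup of $GL(n)$ on a partial flag variety are separated by rank functions. For general $G$ and $H$, Gandini and Pezzini \cite{GP} parametrize the orbits, building on work of Avdeev \cite{Av}. They give a sufficient condition for a closure relation, show that it is not necessary, and state in their introduction that a complete description of the order is an open problem. Theorem \ref{thm:intromain} solves this problem. We take from \cite{GP} the idea of studying the action of the root subgroups on the toric variety $B/H$ through Demazure roots; in that case the elements of the sets $R_D$ are their \emph{weakly active roots}. Our proofs do not use Magyar's theorem. We do not consider the left monoid action or the dimension formula of \cite{CE}.

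The sections are arranged as follows. In Section \ref{s:data}, we define Shareshian data and show that the condition in Theorem \ref{thm:intromain} is necessary. In Section \ref{s:monoid}, we compute the monoid action, and in Section \ref{s:closure} we show that the condition is sufficient. Section \ref{s:pairs} contains Theorems \ref{thm:introborel} and \ref{thm:introorth}. Lemmas \ref{l:join}, \ref{l:chain} and \ref{l:cube} are needed only when $G$ is not simply laced.

\section{Shareshian Data for $B$-orbits on $\B\times Z$}\label{s:data}

In this section, we attach to each divisor $D\in\D$ an equivariant map from an open subset of $Z$ to the projective space of a representation. Its essential property is that only extremal weights occur among its coordinates.

\subsection{Conventions and notation}\label{ss:notation}
All varieties are complex, and Lie algebras are denoted by fraktur letters. We write $\Phi\supset\Phi^{+}\supset\Pi$ for the roots, positive roots and simple roots, $X_\gamma$ for a root vector, and $w_0$ for the longest element of $W$. For roots, $\gamma'\preceq\gamma$ means that $\gamma-\gamma'$ is a nonnegative combination of simple roots. The symbol $\le$ is kept for Bruhat orders. The roots of a simply laced component are regarded as long.

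The orbit $Q(w,z)$ determines $w$ and depends only on $w$ and $T\cdot z$, while $Q(w_0,z)$ determines $T\cdot z$. Our finiteness hypothesis therefore says exactly that $Z$ is a toric variety for a quotient of $T$. In particular, $\overline{T\cdot z}$ is the intersection of the divisors in $\D$ that contain $z$ \cite[\S3.2]{CLS}. Hence
\begin{equation}\label{eq:toric}
Q(w,z')\subset\overline{Q(w,z)}\quad\text{if each $D\in\D$ containing $z$ contains $z'$.}
\end{equation}
An \emph{eigenfunction} is a nonzero rational function on $Z$ that is an eigenvector for $T$. It is determined up to a scalar by its weight. If $Z=B/H$, then $Q(w,bH)\mapsto Hb^{-1}wB/B$ is a bijection onto $H\backslash\B$ that preserves closure relations.

We next recall the unfolding of a Dynkin diagram (see \cite[\S7.9]{Kac}). A component with an edge of multiplicity $d>1$ consists of a chain of long nodes joined to a chain of short nodes. We replace it by the tree in which $d$ copies of the short chain are joined to the long chain, and we leave the other components unchanged. Let $\tG\supset\tB\supset\tilde T$ be the simply connected group with the resulting diagram, with roots $\tilde\Phi$ and Weyl group $\tW$. Let $\sigma$ be the diagram automorphism that permutes the copies cyclically. Then $[\fg,\fg]=\tilde\fg^{\sigma}$. After replacing $G$ by a finite cover, we have a homomorphism $G\to\tG$ that takes $B$ into $\tB$ and $T$ into $\tilde T$.

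Restriction $\eta\mapsto\bar\eta$ maps $\tilde\Phi$ onto $\Phi$, and its fibres are the $\sigma$-orbits. We call $\eta$ a \emph{lift} of $\bar\eta$. A long root has one lift, and a short root has $d$ pairwise orthogonal lifts. If the $\beta_i$ are the lifts of $\beta$, then for suitable root vectors
\[
X_\beta=\sum_i X_{\beta_i},\qquad \beta^{\vee}=\sum_i\beta_i^{\vee},\qquad s_\beta=\prod_i s_{\beta_i}.
\]
Thus $W$ is a subgroup of $\tW$ that commutes with $\sigma$, and $w_0$ is also the longest element of $\tW$. We let $\tW_\beta$ be the group generated by the $s_{\beta_i}$.

\begin{rem}\label{r:short}
Suppose that a short simple root $a$ has coefficient $1$ in a root $\gamma$. Then each lift of $\gamma$ involves exactly one lift of $a$. Hence $\gamma$ is short, and exactly one lift of $\gamma$ involves a given lift of $a$.
\end{rem}

Let $\lambda$ be a dominant weight of $\tG$, and let $V(\lambda)$ be the simple module of highest weight $\lambda$. The Bruhat order on $\tW\lambda$ is defined by $y\lambda\le u\lambda\Leftrightarrow y\le u$, where $u$ is longest in its coset modulo the stabilizer of $\lambda$. Its least element is $\lambda$ and its greatest is $w_0\lambda$. For $\mu\in\tW\lambda$, let $v_\mu$ span the $\mu$-weight space of $V(\lambda)$, and let $V_\mu$ be the $\tB$-submodule it generates. We use four standard facts; see \cite[Chapter 2]{BB} for the first three and \cite[\S2]{BGG} for the last.
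\begin{enumerate}
\item[(B1)] The order is generated by the relations $\mu<s_\eta\mu$ for positive roots $\eta$ with $\pair{\mu}{\eta}>0$. So if $\mu<\mu'$, then $\mu-\mu'$ is a nonzero sum of positive roots. Also, if a group is generated by reflections in pairwise orthogonal roots, each of its orbits in $\tW\lambda$ has a greatest element.
\item[(B2)] For $\alpha\in\Pi$, let $\mu^{\alpha}$ denote the greatest element of $\tW_\alpha\mu$. Then $\mu\le\nu$ implies $\mu^{\alpha}\le\nu^{\alpha}$.
\item[(B3)] (Deodhar \cite{Deo}.) We have $y\lambda\le u\lambda$ if and only if $y\omega\le u\omega$ for every fundamental weight $\omega$ occurring in $\lambda$.
\item[(B4)] We have $v_\mu\in V_\nu$ if and only if $\mu\le\nu$. Moreover, $V_{\mu^{\alpha}}$ is stable under the minimal parabolic subgroup $P_\alpha\supset B$ of $G$.
\end{enumerate}

The following is a special case of a known property of parabolic cosets \cite{Mar}.

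\begin{lem}\label{l:join}
Let $\alpha\in\Pi$ and $\mu,\nu\in\tW\lambda$. Suppose that for each lift $\alpha_i$ of $\alpha$ there is $\nu_i\in\tW_\alpha\nu$ with $\nu_i\le\mu$ and $\pair{\nu_i}{\alpha_i}\le0$. Then $\nu^{\alpha}\le\mu$.
\end{lem}

\begin{proof}
Write $\mu=u\lambda$ with $u$ longest, and $\nu^{\alpha}=y\lambda$. Then $\nu_i=t_iy\lambda$, where $t_i$ is a product of reflections $s_{\alpha_j}$ with $j\ne i$. By hypothesis $y^{-1}t_i\le u^{-1}$. Each fundamental weight $\omega$ is fixed by some $t_i$, so $y^{-1}\omega\le u^{-1}\omega$. By (B3) for a regular weight, $y\le u$.
\end{proof}

\subsection{The roots that move a divisor}
Recall that $R_D=\{\gamma\in\Phi^{+}:U_\gamma\cdot D\ne D\}$, and put $A_D=R_D\cap\Pi$. Let $Z_0$ be the open $B$-orbit in $Z$. It is a smooth affine toric variety, and so is the product of an affine space and a torus. The set $R_D$ is nonempty exactly when $D$ meets $Z_0$. In that case we fix an eigenfunction $x_D$ whose divisor on $Z_0$ is $D\cap Z_0$.

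\begin{lem}\label{l:demazure}
Let $\gamma\in\Phi^{+}$, and suppose that $U_\gamma$ acts nontrivially on $Z$. Then $\gamma\in R_D$ for exactly one $D=\delta(\gamma)\in\D$. There is an eigenfunction $f_\gamma$ of weight $\gamma$ such that
\begin{equation}\label{eq:derivation}
X_\gamma f=\ord_D(f)\,f_\gamma f\quad\text{for every eigenfunction } f.
\end{equation}
The divisor $D_\gamma:=D+\dv(f_\gamma)$ is effective and does not involve $D$, and its support is the set of $U_\gamma$-fixed points.
\end{lem}

\begin{proof}
On the affine variety $Z_0$, all assertions but the one about fixed points are Demazure's description of root subgroups \cite{Dem}; see \cite[\S\S1.2, 2.1]{GP}. A divisor $E\in\D$ that misses $Z_0$ is $B$-stable, so $X_\gamma$ does not decrease $\ord_E$. Taking $f=x_D$ gives $\ord_E(f_\gamma)\ge0$.

If $z\notin D_\gamma$, then $1/f_\gamma$ is regular at $z$ and $X_\gamma(1/f_\gamma)=1$, so $z$ is not fixed. If $z\in D_\gamma$ and $f$ is an eigenfunction regular at $z$, then $X_\gamma f$ vanishes along a component of $D_\gamma$ through $z$. Since $z$ has a $T$-stable affine neighbourhood, the vector field $X_\gamma$ vanishes at $z$, so $z$ is fixed.
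\end{proof}

Fix $D\in\D$. The \emph{level} of a root of $G$ is the sum of its coefficients at the simple roots in $A_D$. The level of $\eta\in\tilde\Phi$ is that of $\bar\eta$.

\begin{lem}\label{l:module}
Suppose that $R_D\neq\emptyset$.
\begin{enumerate}
\item The functions $x_D$ and $X_\gamma x_D=f_\gamma x_D$, $\gamma\in R_D$, form a basis of a $B$-submodule $M$ of $\C[Z_0]$.
\item Every $\gamma\in R_D$ has level one, and every root $\gamma'\preceq\gamma$ of level one lies in $R_D$.
\item Let $\gamma\in R_D$, let $\beta\in R_E$ with $E\ne D$, and let $t\ge0$ be an integer. Then $\gamma+t\beta\in R_D$ if and only if $t\le\ord_E(f_\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\in R_D$ and $\beta\in\Phi^{+}$. If $\beta\in R_D$, then $X_\beta X_\gamma x_D=0$ by (\ref{eq:derivation}), since $\ord_D(f_\gamma x_D)=0$. If $\beta\notin R_D$, then $X_\beta x_D=0$, so $X_\beta X_\gamma x_D=[X_\beta,X_\gamma]x_D$. This gives (1).

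The simple root vectors generate $\fu$, so $X_\gamma x_D$ is a multiple of some $X_{\beta_k}\cdots X_{\beta_1}x_D$ with all $\beta_i$ simple. By the previous paragraph, $\beta_1$ lies in $A_D$ and the other $\beta_i$ do not. So $\gamma$ has level one. If $\gamma'\preceq\gamma$ has level one, we can pass from $\gamma'$ to $\gamma$ through roots by adding simple roots of level zero. Thus $X_\gamma x_D$ is obtained from $X_{\gamma'}x_D$ by applying root vectors, and $X_{\gamma'}x_D\neq0$. This gives (2).

For (3), the function $X_\beta^{t}X_\gamma x_D=((\operatorname{ad}X_\beta)^{t}X_\gamma)x_D$ is nonzero exactly when $\gamma+t\beta\in R_D$. By (\ref{eq:derivation}), $X_\beta$ kills an eigenfunction of order $0$ along $E$, and otherwise lowers that order by one. Since $\ord_E(x_D)=0$, the claim follows.
\end{proof}

Thus $R_D$ is the disjoint union of the sets $R(a)=\{\gamma\in R_D:\gamma\succeq a\}$ for $a\in A_D$. The next lemma is related to Avdeev's list of active roots \cite{Av}. We give a direct proof.

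\begin{lem}\label{l:chain}
Suppose that $a\in A_D$ is long and that $R(a)$ contains a short root. Then exactly one maximal element $\theta$ of $R(a)$ satisfies $\theta\succeq\gamma$ for some short $\gamma\in R(a)$. The long simple roots in the support of $\theta$ have coefficient $1$, and the short ones have a common coefficient $k\le d$. Each lift of $\theta$ is a sum of distinct simple roots.
\end{lem}

\begin{proof}
The supports of the roots in $R(a)$ fill out a chain $a_{-p},\dots,a_0=a,\dots,a_r$, which we number so that the short roots have positive indices. For $i\ne0$, let $i'$ be the neighbour of $i$ that is closer to $0$. By Lemma \ref{l:module}(2), all the sums $a_0+\dots+a_i$ lie in $R(a)$, so each $U_{a_i}$ acts nontrivially. Put $c_{ij}=\ord_{\delta(a_i)}(f_{a_j})$. This number is $-1$ if $\delta(a_i)=\delta(a_j)$, and is nonnegative otherwise.

Suppose that $c_{ij}>0$. By Lemma \ref{l:module}(3), $a_j+ta_i\in R_{\delta(a_j)}$ for $0\le t\le c_{ij}$. Hence $|i-j|=1$. Also $c_{ij}=1$, unless $a_j$ is long and $a_i$ is short, in which case $c_{ij}\le d$. Finally $c_{ji}=0$, since $a_i+a_j$ cannot also lie in $R_{\delta(a_i)}$.

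Let $\gamma=\sum n_ja_j\in R(a)$ and $i\neq0$. Comparing weights, we get $\ord_{\delta(a_i)}(f_\gamma)=\sum_jc_{ij}n_j$. This number is nonnegative, and it is positive exactly when $\gamma+a_i\in R(a)$. Taking $\gamma=a_0+\dots+a_{i'}$ shows that $c_{ii'}>0$. By the previous paragraph, the $c_{ii'}$ are the only positive entries of the matrix $(c_{ij})$. If $\delta(a_i)=\delta(a_j)$ with $i\ne j$, then rows $i$ and $j$ coincide, which forces $\{i,j\}=\{1,-1\}$.

Now let $\theta=\sum n_ja_j$ be maximal and above a short root of $R(a)$. Then $n_0=1$, $n_1>0$, and $\sum_jc_{ij}n_j=0$ for all $i\ne0$. These equations say that $n_i=c_{ii'}n_{i'}$, with one exception. If $p>0$ and $\delta(a_1)=\delta(a_{-1})$, the equations for $i=\pm1$ read $n_1+n_{-1}=c_{-1,0}=1$, so that $n_1=1$ and $n_{-1}=0$. In either case $\theta$ is determined and has the stated form. The sum of the long nodes of its support and of $k$ copies of its short chain is a root, since these nodes form a connected set. This root is a lift of $\theta$, and the other lifts are its images under powers of $\sigma$.
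\end{proof}

\subsection{The Shareshian map}
For each $a\in A_D$, choose a lift $\tilde a$, and let $\omega_a$ be the corresponding fundamental weight of $\tG$. For each maximal element $\theta$ of $R(a)$, choose a lift $\tilde\theta\succeq\tilde a$. All our results hold for any such choices. Put
\[
\lambda_D=\sum_{a\in A_D}\omega_a,\qquad
\tR(a)=\bigcup_{\theta}\{\eta\in\tilde\Phi:\tilde a\preceq\eta\preceq\tilde\theta\},\qquad
\tR_D=\bigsqcup_{a\in A_D}\tR(a).
\]
If $\eta\in\tR_D$, then $\bar\eta\in R_D$ by Lemma \ref{l:module}(2). Moreover $\pair{\lambda_D}{\eta}=1$, so $s_\eta\lambda_D=\lambda_D-\eta$.

\begin{dfn}\label{d:S}
For $z\in Z$, let
\[
S_D(z)=\{\lambda_D:z\notin D\}\ \cup\ \{\lambda_D-\eta:\ \eta\in\tR_D,\ U_{\bar\eta}\cdot z\ne\{z\}\}\ \subset\ \tW\lambda_D .
\]
For $Q=Q(w,z)$, let $\Sh_D(Q)$ be the set of maximal elements of $w^{-1}S_D(z)$, and let $\Sh(Q)=(w,(\Sh_D(Q))_{D\in\D})$. For $Q'=Q(w',z')$, we write $\Sh(Q')\le\Sh(Q)$ if $w'\le w$ and, for each $D$ and each $\mu'\in\Sh_D(Q')$, there is $\mu\in\Sh_D(Q)$ with $\mu'\le\mu$.
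\end{dfn}

We show in Corollary \ref{c:necessary} that $\Sh(Q)$ does not depend on the choice of $z$. For simply laced $G$, the definition agrees with (\ref{eq:introS}). If $D$ is $B$-stable, then $\lambda_D=0$, and $S_D(z)$ only records whether $z\in D$.

\begin{rem}
By Lemma \ref{l:demazure}, $U_\gamma$ moves $z$ if and only if $\ord_E(f_\gamma)\le0$ for all $E\in\D$ containing $z$. So $S_D(z)$ is computed by pairing the roots in $R_D$ with the rays of the cone of $T\cdot z$ in the fan of $Z$.
\end{rem}

\begin{exam}
Let $G=GL(n)$ and $Z=\PR^{n-1}$, and let $D=\{z_i=0\}$ with $i<n$. Then $R_D=\{\eps_i-\eps_j:j>i\}$, and $W\lambda_D$ is the set of $i$-element subsets of $\{1,\dots,n\}$. The set $S_D(z)$ consists of the subsets $\{1,\dots,i-1,j\}$ with $j\ge i$ and $z_j\ne0$.
\end{exam}

We call $\eta\in\tR(a)$ \emph{exceptional} if $a$ is long and $\bar\eta$ is short. In that case $\eta\preceq\tilde\theta$ for the root $\theta$ of Lemma \ref{l:chain}. If $\eta$ is not exceptional, it is the only lift of $\bar\eta$ in $\tR_D$, either because $\bar\eta$ is long or by Remark \ref{r:short}.

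\begin{prop}\label{p:map}
The set $Z_D=\{z:S_D(z)\ne\emptyset\}$ is open and $B$-stable. There is a $B$-equivariant morphism $\varphi_D:Z_D\to\PR(V(\lambda_D))$ such that $S_D(z)$ is the set of $\tilde T$-weights at which $\varphi_D(z)$ has a nonzero component.
\end{prop}

\begin{proof}
This is trivial if $R_D=\emptyset$, so assume otherwise and write $\lambda=\lambda_D$. We may take $v_{\lambda-\eta}=X_{-\eta}v_\lambda$ for $\eta\in\tR_D$. These vectors, together with $v_\lambda$, span a $\tB$-submodule. Inside it, let $N$ be the $B$-submodule generated by $v_\lambda$ and the vectors $v_{\lambda-\tilde\theta}$. Its $T$-weights are among $\bar\lambda$ and the $\bar\lambda-\gamma$ with $\gamma\in R_D$.

We claim that the weight space $N_{\bar\lambda-\gamma}$ has dimension at most one, and that a nonzero vector in it involves $v_{\lambda-\eta}$ for every lift $\eta\in\tR_D$ of $\gamma$. This is clear unless these lifts are exceptional. In that case, let $\theta$ and $k$ be as in Lemma \ref{l:chain}. The weight space lies in the $B$-module $N'$ generated by the single vector $v_{\lambda-\tilde\theta}$, and there are three possibilities.
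\begin{itemize}
\item If $k=1$, then $\gamma$ has only one lift below $\tilde\theta$.
\item If $k=d$, then $\tilde\theta$ is $\sigma$-fixed, so $N'\subset\fg\cdot v_\lambda$. The weight space then lies in the line through $X_{-\gamma}v_\lambda$, and this vector involves all lifts of $\gamma$.
\item Otherwise the component has type $\mathsf G_2$, and $\tilde\theta=\tilde a+\beta_1+\beta_2$ for two lifts $\beta_1,\beta_2$ of the short simple root $\beta$. The only root to consider is $\gamma=a+\beta$. Its weight space is spanned by $X_\beta v_{\lambda-\tilde\theta}$, which involves both $\tilde a+\beta_1$ and $\tilde a+\beta_2$.
\end{itemize}
This proves the claim.

Let $\xi\in N^{*}$ be the coefficient of $v_\lambda$. For $\gamma\in\Phi^{+}\setminus R_D$ we have $X_\gamma\xi=0$, by comparing weights. If $\theta$ is maximal in $R_D$, then $X_\theta v_{\lambda-\tilde\theta}$ has a nonzero coefficient at $v_\lambda$, so $X_\theta\xi\ne0$. As in the proof of Lemma \ref{l:module}(2), it follows that $X_\gamma\xi\ne0$ for all $\gamma\in R_D$. By the claim, $\xi$ and these $X_\gamma\xi$ form a basis of $N^{*}$.

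Consider the linear isomorphism $M\to N^{*}$ given by $x_D\mapsto\xi$ and $X_\gamma x_D\mapsto X_\gamma\xi$. It commutes with $\fu$. Indeed, on the basis vectors indexed by $\gamma\in R_D$, a root vector $X_\beta$ of positive level acts by zero on both sides, and one of level zero acts on both sides by replacing $X_\gamma$ with $[X_\beta,X_\gamma]$. The isomorphism also shifts all $T$-weights by the same character. Hence $\PR(M^{*})\cong\PR(N)$ as $B$-varieties.

The divisor $D-\dv(x_D)$ is $B$-stable. So $M$ defines a $B$-stable linear system on $Z$, spanned by $D$ and the $D_\gamma$ with $\gamma\in R_D$. By Lemma \ref{l:demazure}, its base locus is $Z\setminus Z_D$. It gives the equivariant morphism
\[
\varphi_D=\Bigl[v_\lambda+\sum_{\gamma\in R_D}f_\gamma\, n_\gamma\Bigr]:Z_D\to\PR(N),
\]
where $n_\gamma$ spans $N_{\bar\lambda-\gamma}$. The coordinate of $v_\lambda$ vanishes exactly on $D$, and that of $n_\gamma$ exactly on $D_\gamma$. The claim now gives the assertion about weights.
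\end{proof}

For an orbit $Q$, let $L_D(Q)\subset V(\lambda_D)$ be the span of the lines $g^{-1}\varphi_D(z)$, taken over all $g\in G$ and $z\in Z_D$ with $(gB,z)\in Q$. If $Q=Q(w,z)$ with $z\in Z_D$, this is the $B$-module generated by $\dot w^{-1}\varphi_D(z)$, where $\dot w$ represents $w$. If $z\notin Z_D$, it is zero. By Proposition \ref{p:map},
\begin{equation}\label{eq:span}
\text{the $\tB$-module generated by } L_D(Q)\text{ is }\sum_{\mu\in\Sh_D(Q)}V_\mu .
\end{equation}

\begin{cor}\label{c:necessary}
The datum $\Sh(Q)$ depends only on $Q$. If $Q'\subset\overline Q$, then $\Sh(Q')\le\Sh(Q)$.
\end{cor}

\begin{proof}
By (\ref{eq:span}) and (B4), $\Sh_D(Q)$ consists of the maximal $\mu$ for which $v_\mu$ lies in the $\tB$-module generated by $L_D(Q)$. This gives the first assertion. The condition $g^{-1}\varphi_D(z)\subset L_D(Q)$ defines a closed subset of the open set $\B\times Z_D$. So $Q'\subset\overline Q$ implies $L_D(Q')\subset L_D(Q)$. It also implies $w'\le w$, by projection to $\B$.
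\end{proof}

We end the section with a lemma on exceptional roots. Its first part is modelled on the maximality property of Gelfand and Serganova \cite{GS}.

\begin{lem}\label{l:cube}
Let $Q=Q(w,z)$ and $\lambda=\lambda_D$.
\begin{enumerate}
\item Let $\eta',\eta''\in\tR(a)$ be exceptional, with $\lambda-\eta'$ and $\lambda-\eta''$ in $S_D(z)$. Then $w^{-1}(\lambda-\eta')$ and $w^{-1}(\lambda-\eta'')$ have a common upper bound in $w^{-1}S_D(z)$.
\item If $\mu\in\Sh_D(Q)$, then $v_\mu\in L_D(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l:chain}, $\eta'$ and $\eta''$ are the sums of the nodes of two subtrees of the support of $\tilde\theta$, both containing $\tilde a$. Let $\eta_\emptyset$ be the sum over their intersection, and let $\zeta_1,\dots,\zeta_t$ be the sums over the connected components of their symmetric difference. Since the diagram has no cycles, each component lies in one of the two subtrees and is joined to the intersection by exactly one edge. So the $\zeta_j$ are pairwise orthogonal roots of level zero with $\pair{\eta_\emptyset}{\zeta_j}=-1$.

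For $J\subset\{1,\dots,t\}$, the root $\eta_J=\eta_\emptyset+\sum_{j\in J}\zeta_j$ lies in $\tR(a)$, and $\eta',\eta''$ are among these roots. Since $\eta_J+\eta_{J^{c}}=\eta'+\eta''$, we have
\[
D_{\bar\eta_J}+D_{\bar\eta_{J^{c}}}=D_{\bar\eta'}+D_{\bar\eta''}.
\]
The right side does not contain $z$, so $\lambda-\eta_J\in S_D(z)$ for all $J$. The weights $w^{-1}(\lambda-\eta_J)$ form one orbit of the group generated by the reflections in the roots $w^{-1}\zeta_j$. Now (1) follows from (B1).

For (2), since $L_D(Q)$ is $T$-stable, it suffices to show that no other $\mu'\in w^{-1}S_D(z)$ has the same restriction to $T$ as $\mu$. If one did, then $\mu$ and $\mu'$ would come from two exceptional lifts of the same root. By (1) and the maximality of $\mu$, we would have $\mu'<\mu$. This contradicts (B1), because a nonzero sum of positive roots has nonzero restriction to $T$.
\end{proof}

\section{The Monoid Action and Shareshian Data}\label{s:monoid}

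For $\alpha\in\Pi$, consider the $\PR^{1}$-bundle $\pi_\alpha:\B\times Z\to G/P_\alpha\times Z$. As in \cite{RS,Kn}, we let $\ms*Q$ be the open orbit in $\pi_\alpha^{-1}(\pi_\alpha(Q))$. If $Q=Q(w,z)$, this orbit lies over the Schubert cell of the larger of $w$ and $ws_\alpha$. We define $\ms*\Sh(Q)$ by replacing $w$ with the larger of $w$ and $ws_\alpha$, and each $\Sh_D(Q)$ with the set of maximal elements of $\{\mu^{\alpha}:\mu\in\Sh_D(Q)\}$.

\begin{thm}\label{thm:monoid}
For every orbit $Q$ and every $\alpha\in\Pi$, we have $\Sh(\ms*Q)=\ms*\Sh(Q)$.
\end{thm}

\begin{proof}
The orbit $\ms*Q$ is dense in $\{(gpB,z):(gB,z)\in Q,\ p\in P_\alpha\}$. Hence $L_D(\ms*Q)$ is the $P_\alpha$-module generated by $L_D(Q)$. By (\ref{eq:span}) and (B4), it is contained in $V':=\sum_{\mu\in\Sh_D(Q)}V_{\mu^{\alpha}}$.

Let $\mu\in\Sh_D(Q)$, so that $v_\mu\in L_D(Q)$ by Lemma \ref{l:cube}(2). Put $n=\sum_i\max(0,\pair{\mu}{\alpha_i})$, where the $\alpha_i$ are the lifts of $\alpha$. Since $X_{-\alpha}$ is the sum of the commuting operators $X_{-\alpha_i}$, the vector $X_{-\alpha}^{n}v_\mu$ is a nonzero multiple of $v_{\mu^{\alpha}}$. So $L_D(\ms*Q)$ generates $V'$ as a $\tB$-module, and the theorem follows from (\ref{eq:span}) and (B4).
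\end{proof}

A Schubert variety that contains two points of a fibre of $\B\to G/P_\alpha$ contains the whole fibre. The key to the main theorem is that inequalities between Shareshian data behave in the same way.

\begin{prop}\label{p:twopoints}
Let $y\in W$ and $\alpha\in\Pi$ with $ys_\alpha>y$, and let $z\in Z$. If $Q$ is an orbit with $\Sh(Q(y,z))\le\Sh(Q)$ and $\Sh(Q(ys_\alpha,z))\le\Sh(Q)$, then $\Sh(\ms*Q(y,z))\le\Sh(Q)$.
\end{prop}

\begin{proof}
The required inequality in $W$ is part of the hypothesis. Fix $D$, write $\lambda=\lambda_D$, and let $\nu\in S_D(z)$ and $\kappa=y^{-1}\nu$. There are $\mu',\mu''\in\Sh_D(Q)$ with $\kappa\le\mu'$ and $s_\alpha\kappa\le\mu''$. By Theorem \ref{thm:monoid}, it suffices to show that $\kappa^{\alpha}\le\mu'$ or $\kappa^{\alpha}\le\mu''$.

Let the $\alpha_i$ be the lifts of $\alpha$. If the numbers $\pair{\kappa}{\alpha_i}$ are all nonpositive or all nonnegative, then $\kappa^{\alpha}$ is $\kappa$ or $s_\alpha\kappa$, and we are done. This always happens when $G$ is simply laced.

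Assume now that $\pair{\kappa}{\alpha_1}<0<\pair{\kappa}{\alpha_2}$. The roots $\beta_i=y\alpha_i$ are the lifts of the positive short root $\beta=y\alpha$, and $\pair{\nu}{\beta_1}<0<\pair{\nu}{\beta_2}$. In particular $\nu\neq\lambda$, so $\nu=\lambda-\eta$ with $\eta\in\tR(a)$ for some $a\in A_D$. We claim that:
\begin{enumerate}
\item[(i)] $a$ is long;
\item[(ii)] each $\beta_i$ is orthogonal to $\omega_b$ for all $b\in A_D\setminus\{a\}$;
\item[(iii)] the orbit $\tW_\beta(\omega_a-\eta)$ contains a $\sigma$-fixed weight.
\end{enumerate}

Suppose first that $\beta_1=\eta$. Then $\beta\in R(a)$, which gives (ii). Since $\beta_2$ is orthogonal to $\eta$, we have $\pair{\lambda}{\beta_2}>0$, so both $\beta_1$ and $\beta_2$ involve $\tilde a$. Remark \ref{r:short} gives (i). The orbit in (iii) contains $\omega_a$, which is $\sigma$-fixed by (i).

Suppose next that $\beta_1\ne\eta$. Then $\pair{\nu}{\beta_1}<0$ forces $\pair{\eta}{\beta_1}=1$ and $\pair{\lambda}{\beta_1}=0$. The root $\eta-\beta_1$ pairs to $1$ with $\lambda$, so it is positive and of positive level. Hence $\beta$ has level zero. This gives (ii), and also $\pair{\eta}{\beta_2}=-1$. Let $\eta_*$ be the element of $\tW_\beta\eta$ that pairs nonpositively with all the $\beta_i$. Then $\pair{\bar\eta_*}{\beta}\le-2$. The roots $\bar\eta_*$ and $\beta$ are not proportional, since they have levels one and zero, so $\bar\eta_*$ is long. It has coefficient $1$ at $a$, so Remark \ref{r:short} gives (i). The weight $\omega_a-\eta_*$ gives (iii). This proves the claim.

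For $\mu=u\lambda$ and $b\in A_D$, write $\mu_b=u\omega_b$. Thus $\kappa_a=y^{-1}(\omega_a-\eta)$, and $\kappa_b=y^{-1}\omega_b$ for $b\ne a$. By (ii), $\tW_\alpha$ fixes $\kappa_b$ for $b\ne a$. Therefore $\kappa$, $s_\alpha\kappa$ and $\kappa^{\alpha}$ have the same $b$-components for $b\neq a$. Also $\kappa_a$ and $\kappa$ have the same pairings with the $\alpha_i$, and $(\kappa^{\alpha})_a=(\kappa_a)^{\alpha}$. By (i), $\sigma$ is an automorphism of the poset $\tW\omega_a$, and by (iii) it preserves the subset $\tW_\alpha\kappa_a$.

Suppose that $\mu'_a$ is $\sigma$-fixed. For each $j$, the weight $\sigma^{j}\kappa_a$ lies in $\tW_\alpha\kappa_a$, is at most $\mu'_a$, and pairs negatively with $\sigma^{j}\alpha_1$. By Lemma \ref{l:join}, $(\kappa_a)^{\alpha}\le\mu'_a$, and by (B3), $\kappa^{\alpha}\le\mu'$. If $\mu''_a$ is $\sigma$-fixed, the same argument applied to $s_\alpha\kappa$ and $\alpha_2$ gives $\kappa^{\alpha}\le\mu''$.

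Finally, suppose that neither $\mu'_a$ nor $\mu''_a$ is $\sigma$-fixed. The $a$-component of $\lambda$ is $\sigma$-fixed, and so is that of $\lambda-\eta'$ for $\eta'\in\tR_D$, unless $\eta'$ is an exceptional element of $\tR(a)$. Since $W$ commutes with $\sigma$, both $\mu'$ and $\mu''$ come from exceptional elements of $\tR(a)$. Both are maximal, so $\mu'=\mu''$ by Lemma \ref{l:cube}(1). For each $i$, one of $\kappa$ and $s_\alpha\kappa$ pairs nonpositively with $\alpha_i$. So $\kappa^{\alpha}\le\mu'$ by Lemma \ref{l:join}.
\end{proof}

\section{Closure Relations and the Bruhat Order on Shareshian Data}\label{s:closure}

In this section, we characterize the closure order by three properties and verify them for the order on Shareshian data. The use of the monoid action for an induction goes back to Richardson and Springer \cite{RS}. Their standard order is built up from the closed orbits, whereas our induction descends from the orbits over the open Schubert cell.

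\begin{prop}\label{p:induction}
Let $\trianglelefteq$ be a relation on $B\backslash(\B\times Z)$ with the following properties, for all $\alpha\in\Pi$.
\begin{enumerate}
\item If $Q'\subset\overline Q$, then $Q'\trianglelefteq Q$. The converse holds when $Q'$ has the form $Q(w_0,z)$.
\item If $Q'\trianglelefteq Q$, then $\ms*Q'\trianglelefteq\ms*Q$.
\item If $ys_\alpha>y$, $Q(y,z)\trianglelefteq Q$ and $Q(ys_\alpha,z)\trianglelefteq Q$, then $\ms*Q(y,z)\trianglelefteq Q$.
\end{enumerate}
Then $Q'\trianglelefteq Q$ if and only if $Q'\subset\overline Q$.
\end{prop}

\begin{proof}
Let $Q'=Q(y,z)\trianglelefteq Q$. We prove that $Q'\subset\overline Q$ by descending induction on $\dim Q'$, for all $Q$ at once. By (1) we may assume that $y\ne w_0$. Choose $\alpha\in\Pi$ with $ys_\alpha>y$, and put $Q''=\ms*Q'$. Then $Q'\subset\overline{Q''}$ and $Q'\ne Q''$, so the induction hypothesis applies to $Q''$. Together with (2) and the properness of $\pi_\alpha$, it gives
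\[
Q'\subset\overline{Q''}\subset\overline{\ms*Q}\subset\pi_\alpha^{-1}(\pi_\alpha(\overline Q)).
\]
So $\overline Q$ meets the fibre of $\pi_\alpha$ through $(yB,z)$. This fibre consists of $(yB,z)$ and the points $(uys_\alpha B,z)$ with $u\in U_{y\alpha}$. If $\overline Q$ contains $(yB,z)$, we are done.

Otherwise $Q(ys_\alpha,z_1)\subset\overline Q$, where $z_1=u^{-1}z$ for some $u\in U_{y\alpha}$. The group $U_{y\alpha}$ lies in $B$ and fixes $yB$, so $Q'=Q(y,z_1)$. By (1) and (3), $Q''\trianglelefteq Q$. A second application of the induction hypothesis gives $Q''\subset\overline Q$, and hence $Q'\subset\overline Q$.
\end{proof}

\begin{thm}\label{thm:main}
Let $Z$ be a normal irreducible $B$-variety such that $B$ has finitely many orbits on $\B\times Z$. For any two orbits $Q$ and $Q'$,
\[
Q'\subset\overline Q\iff\Sh(Q')\le\Sh(Q).
\]
In particular, $\Sh$ is injective.
\end{thm}

\begin{proof}
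We apply Proposition \ref{p:induction} to the relation $\Sh(Q')\le\Sh(Q)$. Property (2) follows from Theorem \ref{thm:monoid}, (B2), and the lifting property in $W$. Property (3) is Proposition \ref{p:twopoints}, and the first half of (1) is Corollary \ref{c:necessary}.

For the second half of (1), let $Q'=Q(w_0,z')$ and $\Sh(Q')\le\Sh(Q)$. Then $Q=Q(w_0,z)$ for some $z$. Suppose that $z'\notin D$. Then $\Sh_D(Q')$ contains the greatest element $w_0\lambda_D$ of $\tW\lambda_D$. So does $\Sh_D(Q)$, which means that $z\notin D$. By (\ref{eq:toric}), $Q'\subset\overline Q$.
\end{proof}

Taking $Z=B/H$, we obtain the answer to the problem of \cite{GP}.

\begin{cor}
Let $H\subset B$ be a spherical subgroup of $G$, and let $b,b'\in B$ and $w,w'\in W$. Then $Hb'w'B\subset\overline{HbwB}$ if and only if $w'\le w$ and, for every $T$-stable prime divisor $D$ of $B/H$, each element of $w'^{-1}S_D(b'^{-1}H)$ is less than or equal to some element of $w^{-1}S_D(b^{-1}H)$.
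\end{cor}

\section{Shareshian Pairs for Other Groups}\label{s:pairs}

We now prove Theorems \ref{thm:introborel} and \ref{thm:introorth}. Let $H\subset B$ be spherical and let $Z=B/H$. Let $\Omega=Bw_0B/B$ be the open cell, and for $D\in\D$ put $\Omega_D=\{b^{-1}w_0B:bH\in D\}$. Every $H$-stable prime divisor of $\Omega$ has this form. We regard $\B$ as a subvariety of $\tG/\tB$.

\begin{prop}\label{p:tuples}
Let $B_1=B,B_2,\dots,B_k$ be Borel subgroups, each of $G$ or of $\tG$, that contain $H$ or its image. Suppose that each $\Omega_D$ is the intersection of $\Omega$ with a closed $B_i$-stable set, for some $i$. Then for $H$-orbits $Q,Q'$ on $\B$, we have $Q'\subset\overline Q$ if and only if $B_i\cdot Q'\subset\overline{B_i\cdot Q}$ for all $i$. Consequently $Q=\bigcap_iB_i\cdot Q$.
\end{prop}

\begin{proof}
Let $Q'\trianglelefteq Q$ denote the stated condition. We check the hypotheses of Proposition \ref{p:induction}. The first half of (1) is clear. If $Q'\subset\Omega$ and $Q'\trianglelefteq Q$, then $Q\subset\Omega$, and every $\Omega_D$ containing $Q$ contains $Q'$. So the second half of (1) follows from (\ref{eq:toric}).

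Properties (2) and (3) can be checked for one $B_i$ at a time. Let $B_i\subset\tG$, and label its orbits by $\tW$ using relative position. A fibre $F$ of $\B\to G/P_\alpha$ lies in a fibre $\prod_j\PR^{1}$ of the corresponding projection of $\tG/\tB$, with one factor for each lift $\alpha_j$. It maps isomorphically onto each factor. By the Bruhat decomposition, there are a point $(c_j)$ of the product and an element $u$, shortest in $u\tW_\alpha$, such that the point $(t_j)$ has label $u\prod_{t_j\ne c_j}s_{\alpha_j}$.

So a general point of $F$ is labelled by the longest element of the coset. Identify each $v\in\tW$ with the weight $v^{-1}\rho$, for a fixed regular dominant $\rho$. Then (2) follows from (B2). Given two distinct points of $F$ and an index $j$, one of the two points has $t_j\ne c_j$. So (3) follows from Lemma \ref{l:join}. For $B_i\subset G$ the argument is the same, with labels in $W$ and a single factor $\PR^{1}$.
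\end{proof}

\subsection{Intersections of Borel subgroups}

\begin{thm}\label{thm:borel}
Let $B_1,\dots,B_k$ be Borel subgroups of $G$ such that $H=\bigcap_iB_i$ is spherical. Then every $H$-orbit $Q$ on $\B$ satisfies
\[
Q=\bigcap_iB_i\cdot Q\qquad\text{and}\qquad\overline Q=\bigcap_i\overline{B_i\cdot Q}.
\]
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition \ref{p:tuples} with $B=B_1$. After replacing $T$ by a $B$-conjugate, we may assume that the base point of the affine toric variety $B/H$ lies in its unique closed $T$-orbit. By (\ref{eq:toric}), the closure of any $H$-orbit in $BwB/B$ then contains $wB$. So all $H$-fixed points of $\B$ are $T$-fixed, and $T\subset B_i$ for all $i$.

Thus $B/H$ is a smooth affine toric variety with a fixed point. It is therefore isomorphic to the $T$-module $\fb/\fh$, whose weights are linearly independent. Each $D\in\D$ is the zero set of the eigenfunction of weight $-\gamma$, for some positive root $\gamma$ not occurring in $\fh$. This root is missing from $\fb\cap\fb_i$ for some $i$, and then $D$ is the preimage of the corresponding divisor of $B/(B\cap B_i)$. So it suffices to verify the hypothesis for $H=B\cap vBv^{-1}$ with $v\in W$.

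In this case $|\D|=\ell(v)$. Let $J\subset\Pi$ be the support of $v$. The $\ell(v)$ weights of $\fb/\fh$ lie in the span of $J$, so $\ell(v)\le|J|$. For $\alpha\in J$, let $Y_\alpha$ be the Schubert divisor whose stabilizer is the standard maximal parabolic subgroup omitting $\alpha$. Since $v$ is not in that subgroup, the divisor $vY_\alpha$ is not $B$-stable, and so it meets $\Omega$. It is stable under $vBv^{-1}$. We obtain $|J|\ge|\D|$ distinct $H$-stable prime divisors $\Omega\cap vY_\alpha$ of $\Omega$, so every $\Omega_D$ is one of them.
\end{proof}

\begin{rem}
The proof shows that if $B\cap vBv^{-1}$ is spherical, then $v$ is a product of distinct simple reflections. The converse holds because the inversions of such an element are linearly independent. For $G=GL(n)$, the element $v=s_{n-1}\cdots s_1$ gives Theorems 1.1 and 1.2 of \cite{CE}. The elements $v=s_{i-1}\cdots s_1$ give the corresponding results of \cite{CEI,CEII} on stabilizers of coordinate lines. The theorem also applies to Timashev's subgroup $T[U,U]$, which is the intersection of $B$ and the groups $s_\alpha Bs_\alpha$, $\alpha\in\Pi$.
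\end{rem}

\subsection{Orthogonal groups}
Let $l\ge 2$, and give $\C^{2l+2}$ a basis $e_{\pm1},\dots,e_{\pm(l+1)}$ and the form $(e_i,e_{-j})=\delta_{ij}$. Let $G=SO(2l+1)$ be the stabilizer of $e_{l+1}-e_{-(l+1)}$ in $SO(2l+2)$. Up to isogeny, this inclusion is the homomorphism $G\to\tG$. The variety $\tG/\tB$ consists of the isotropic flags $F_1\subset\dots\subset F_l$, and $\B$ consists of those that are orthogonal to $e_{l+1}-e_{-(l+1)}$. For $i\le l$, put
\[
E_i=\operatorname{span}\{e_1,\dots,e_i\},\qquad E_i^{*}=\operatorname{span}\{e_{l+1},e_1,\dots,e_{i-1}\}.
\]
Let $B\subset G$ and $B^{*}\subset SO(2l+2)$ be the stabilizers of these two flags. The stabilizer in $B$ of $e_0=e_{l+1}+e_{-(l+1)}$ is a Borel subgroup $B_{2l}$ of $SO(2l)$, and it lies in $B^{*}$.

\begin{thm}\label{thm:orth}
Every $B_{2l}$-orbit $Q$ on the flag variety of $SO(2l+1)$ satisfies $Q=B\cdot Q\cap B^{*}\cdot Q$ and $\overline Q=\overline{B\cdot Q}\cap\overline{B^{*}\cdot Q}$.
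\end{thm}

\begin{proof}
Here $Z=B\cdot e_0=e_0+E_l$, and $\D$ consists of the hyperplanes $D=\{z:(z,e_{-i})=0\}$ for $1\le i\le l$. The point $b^{-1}w_0B$ of $\Omega$ is the flag with $F_i=b^{-1}\operatorname{span}\{e_{-1},\dots,e_{-i}\}$. The space $F_i\cap E_{i-1}^{\perp}$ is spanned by $b^{-1}e_{-i}$. This vector is orthogonal to $e_{l+1}$ if and only if it is orthogonal to $e_0$, that is, if and only if $be_0\in D$. So $\Omega_D$ is cut out in $\Omega$ by the closed $B^{*}$-stable condition $F_i\cap(E_i^{*})^{\perp}\ne0$, and Proposition \ref{p:tuples} applies.
\end{proof}

\begin{exam}\label{ex:even}
Finally, we apply Theorem \ref{thm:main} to $G=SO(2l)$. The stabilizer in $B$ of $e_l+e_{-l}$ is a Borel subgroup $B_{2l-1}$ of $SO(2l-1)$, and
\[
Z=\Bigl\{te_l+t^{-1}e_{-l}+\sum_{i<l}z_ie_i\ :\ t\in\C^{\times},\ z_i\in\C\Bigr\}.
\]
For $D=\{z_i=0\}$, the set $R_D$ consists of the roots $\eps_i\pm\eps_l$ and $\eps_i-\eps_j$ with $i<j<l$. Thus $\lambda_D=\eps_1+\dots+\eps_i$, and
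\[
S_D(z)=\eps_1+\dots+\eps_{i-1}+\bigl(\{\eps_l,-\eps_l\}\cup\{\eps_j: i\le j<l,\ z_j\ne0\}\bigr).
\]
Any two of these weights, apart from the first two, are exchanged by a reflection. So each $\Sh_D(Q)$ has one or two elements.

For $l=2$, we have $\B=\PR^{1}\times\PR^{1}$ and $W=\{e,s_1,s_2,s_1s_2\}$. There is a single divisor $D$, and $W\lambda_D$ is ordered by $\eps_1<\pm\eps_2<-\eps_1$. The five orbits have the following Shareshian data.
\[
\begin{array}{c|c}
\dim Q&\Sh(Q)\\ \hline
0&(e,\{\eps_2,-\eps_2\})\\
1&(s_1,\{-\eps_1\}),\quad(s_1s_2,\{\eps_2,-\eps_2\}),\quad(s_2,\{-\eps_1\})\\
2&(s_1s_2,\{-\eps_1\})
\end{array}
\]
The three data in the middle row are pairwise incomparable, and each lies between those in the first and last rows. The closures of the corresponding orbits are the two rulings through the fixed point and the diagonal. Here $B$ is the only Borel subgroup of $G$ containing $B_3$, and the diagonal is distinguished from the open orbit by a set of two weights.
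\end{exam}

\end{document}
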